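\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\newcommand\CC{\mathbb{C}}
\newcommand\dom{\mathscr{D}}
\newcommand\dirac{\mathfrak{D}}
\newcommand\act{\mathfrak{d}}
\newcommand\pauli{\mathfrak{P}}

\begin{document}

\title[Zero-modes for several AB solenoids]{On the Aharonov-Casher formula for
several Aharonov-Bohm solenoids: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zero-modes of the Dirac and Pauli operators whose magnetic field is
the sum of $n$ Aharonov-Bohm solenoids and a regular part. The proof applies the
residue theorem to the product of the spin-up component and the conjugate of the
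spin-down component. It simplifies the proof of a formula of Persson and corrects
one of its cases: the extensions that couple the two components, in the same way
at each solenoid, are free of zero-modes exactly when the normalized flux
satisfies $-1\le\Phi\le n+1$. We find the kernel for every value of the flux.
\end{abstract}

\maketitle

\section{Introduction}

A charged spin-$\frac12$ particle in a planar magnetic field may have bound states
of zero energy. If the field is regular and compactly supported, their number
depends only on the total flux $2\pi\Phi$, by the formula of Aharonov and
Casher~\cite{ac}. If the field contains Aharonov-Bohm (AB) solenoids, a boundary
condition has to be chosen at each of them, and the number depends on this choice.

Particular self-adjoint extensions were treated in~\cite{ar,hiog} for the Dirac
operator and in~\cite{ervo,per05} for the Pauli operator. In~\cite{per06} Persson
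considered the Dirac extensions given by one parameter $\tau\in[0,2\pi)$, common
to all $n$ solenoids, together with their squares. His main result,
\cite[Theorems~2.12 and~3.4]{per06}, states that the dimension of the kernel is
\begin{equation}\label{eq:old}
\{|n-\Phi|\}\ \text{ if }\tau=0,\qquad
\{|\Phi|\}\ \text{ if }\tau=\pi,\qquad
0\ \text{ otherwise},
\end{equation}
where $\{x\}$ is the number of integers $k$ with $1\le k<x$. The difficult case is
the third, in which the boundary condition couples the spin components. It is
handled in~\cite{per06} by expanding one component in partial fractions, taking a
system of moment conditions on the coefficients from~\cite{per05}, and studying
the Gram matrix of a weighted Vandermonde matrix. We know of no other proof for
these extensions.

Here a single identity replaces these steps. For a zero-mode $\psi$, the function
$\psi_+\overline{\psi_-}$ is meromorphic and integrable, so its residues add up to
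zero. The boundary condition puts all the residues on one half of the imaginary
axis. Hence each of them vanishes, the components decouple, and it only remains to
count monomials.

The argument also shows that \emph{the third case of~\eqref{eq:old} is false as
stated}. The correct value is $\{-\Phi\}+\{\Phi-n\}$, which is zero precisely when
$-1\le\Phi\le n+1$. Thus we prove~\eqref{eq:old} in every case where it is true,
and find the right value in all the others, with no added hypothesis. The same
proof allows different parameters $\tau_j$ at different solenoids, provided that
no two of the numbers $\sin\tau_j$ have opposite signs.

Several ideas are borrowed. The reduction to holomorphic functions and the final
count are those of~\cite{ac}. The positivity we use is also behind the Gram matrix
in~\cite{per06}. The closest argument known to us is that of Gorokhovsky and
Lesch~\cite[Proposition~3.1(c)]{gole}, who apply Green's formula to the two chiral
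components of a zero-mode on a compact manifold, under a sign-definite local
boundary condition. Our identity is its counterpart for point singularities.

In Section~\ref{sec:dirac} we define the Dirac operators and compute their
kernels. In Section~\ref{sec:pauli} we pass to the Pauli operators and discuss two
examples, one of which is a direct counterexample to~\eqref{eq:old}. We keep the
conventions of~\cite{per06}, but use none of the lemmas or theorems
of~\cite{per05,per06}.

\section{The Dirac operator with AB solenoids}\label{sec:dirac}

We regard the plane as $\CC$ and write $L_2$ for square integrable functions,
scalar or $\CC^2$-valued. Let $\Lambda=\{z_1,\dots,z_n\}$ consist of $n\ge1$
distinct points, and put $z-z_j=r_je^{i\theta_j}$. The magnetic field and its
normalized flux are
\begin{equation*}
B=B_0+\sum_{j=1}^n2\pi\alpha_j\delta_{z_j},\qquad
\Phi=\frac1{2\pi}\int B_0\,d\lambda+\sum_{j=1}^n\alpha_j,
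\end{equation*}
where $B_0\in C^1_0(\CC)$ is real, $0<\alpha_j<1$, and $\lambda$ is area measure.
The scalar potential is $h=h_0+h_1+\dots+h_n$, with
$h_0=\frac1{2\pi}\log|\cdot|*B_0$ and $h_j=\alpha_j\log r_j$. The function $h_0$
is $C^1$ with bounded gradient, and
\begin{equation}\label{eq:asymp}
e^h=w_jr_j^{\alpha_j}\ \text{ near }z_j,\qquad
e^h\sim|z|^\Phi\ \text{ as }|z|\to\infty,
\end{equation}
where $w_j$ is continuous and positive. The Dirac action on
$\psi=(\psi_+,\psi_-)^t$ is
\begin{equation*}
\act^h\psi=-2i\begin{pmatrix}
e^{-h}\,\partial_z(e^{h}\psi_-)\\
e^{h}\,\partial_{\bar z}(e^{-h}\psi_+)
\end{pmatrix},
\end{equation*}
in the sense of distributions away from the solenoids. The boundary values at
$z_j$ are
\begin{equation*}
c_j^+=\lim_{r_j\to0}\frac{r_j^{1-\alpha_j}}{2\pi}
\int_0^{2\pi}\psi_+e^{i\theta_j}\,d\theta_j,\qquad
c_j^-=\lim_{r_j\to0}\frac{r_j^{\alpha_j}}{2\pi}
\int_0^{2\pi}\psi_-\,d\theta_j .
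\end{equation*}

\subsection{One AB solenoid}

We recall the classification that gives the parameter $\tau_j$ its meaning
(see~\cite{deso,ta}). Fix $j\ge1$ and put $\sigma(\alpha)=2^\alpha\Gamma(\alpha)$.
The limits $c_j^\pm$ exist whenever $\psi$ and $\act^{h_j}\psi$ are in $L_2$. The
self-adjoint extensions of $\act^{h_j}$ from
$C_0^\infty(\CC\setminus\{z_j\};\CC^2)$ are indexed by $\tau_j\in[0,2\pi)$. The
extension $\dirac_j$ with parameter $\tau_j$ acts as $\act^{h_j}$ on those of the
above $\psi$ for which
\begin{equation}\label{eq:bc}
c_j^+=i\mu_j\,\sigma(1-\alpha_j)\cos\frac{\tau_j}2,\qquad
c_j^-=\mu_j\,\sigma(\alpha_j)\sin\frac{\tau_j}2
\qquad\text{for some }\mu_j\in\CC.
\end{equation}
This is the parametrization used in~\cite[Section~2.1]{per06}, where the condition
is also written as $c_j^+/c_j^-=i\cot(\tau_j/2)\sigma(1-\alpha_j)/\sigma(\alpha_j)$.

\subsection{Several AB solenoids and a regular field}

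\begin{defn}\label{def:dirac}
Given $\tau_1,\dots,\tau_n\in[0,2\pi)$, let $\dirac^h$ be the operator $\act^h$ on
the domain
\begin{equation*}
\dom(\dirac^h)=\{\psi\in L_2:\ \act^h\psi\in L_2,\ \text{and \eqref{eq:bc} holds
for }j=1,\dots,n\}.
\end{equation*}
\end{defn}

The kernel of $\dirac^h$ will be computed from this definition alone. For
completeness we first check that $\dirac^h$ is the operator studied
in~\cite{per06}, and that it is self-adjoint. The latter is proved there with
parametrices and index theory, but the standard localization argument is enough
(compare~\cite[Chapter~3]{cfks} and~\cite{gmnt}).

Let $\dirac_0$ be $\act^{h_0}$ on $H^1(\CC;\CC^2)$. It is a bounded symmetric
perturbation of the free Dirac operator, so it is self-adjoint and $H^1$ is its
maximal domain. Choose smooth real functions with
$\varphi_0^2+\dots+\varphi_n^2=1$, where $\varphi_1,\dots,\varphi_n$ have disjoint
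compact supports and $\varphi_j=1$ near $z_j$. For $0\le j\le n$, the difference
$\act^h-\act^{h_j}$ is a Hermitian matrix function, bounded on
$S_j=\supp\varphi_j$. Hence
\begin{equation*}
T_j=\dirac_j+\mathbf 1_{S_j}(\act^h-\act^{h_j})
\end{equation*}
is self-adjoint on $\dom(\dirac_j)$. Since $S_j$ contains no $z_k$ with $k\ne j$,
and $\varphi_j$ is constant near each solenoid, the definitions give two facts.
\begin{itemize}
\item[(a)] A function supported in $S_j$ lies in $\dom(\dirac^h)$ if and only if
it lies in $\dom(T_j)$, and then the two operators agree on it.
\item[(b)] Multiplication by $\varphi_j$ preserves both domains. Its commutator
with either operator is the bounded matrix
$C_j=-2i\left(\begin{smallmatrix}0&\partial_z\varphi_j\\
\partial_{\bar z}\varphi_j&0\end{smallmatrix}\right)$.
\end{itemize}
In particular, $\psi\in\dom(\dirac^h)$ if and only if
$\varphi_j^2\psi\in\dom(\dirac_j)$ for all $j$, and then
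$\dirac^h\psi=\sum_jT_j(\varphi_j^2\psi)$. This
is~\cite[Definition~2.1]{per06}, with the partition of unity $(\varphi_j^2)$.

\begin{prop}\label{prop:sa}
The operator $\dirac^h$ is self-adjoint.
\end{prop}

\begin{proof}
Since $\sum_j\varphi_jC_j=0$, we have $\dirac^h=\sum_j\varphi_jT_j\varphi_j$ on the
dense domain $\dom(\dirac^h)$. So $\dirac^h$ is symmetric. If
$\psi\in\dom((\dirac^h)^*)$, then for all $u\in\dom(T_j)$
\begin{equation*}
\langle\varphi_j\psi,T_ju\rangle
=\langle(\dirac^h)^*\psi,\varphi_ju\rangle-\langle\psi,C_ju\rangle=O(\|u\|).
\end{equation*}
Thus $\varphi_j\psi\in\dom(T_j^*)=\dom(T_j)$, and
$\psi=\sum_j\varphi_j^2\psi\in\dom(\dirac^h)$ by (a) and (b).
\end{proof}

\subsection{Zero-modes}

Let $m_+$ and $m_-$ be the degrees of the polynomials
\begin{equation*}
P_+(z)=\prod_{j:\,\tau_j=0}(z-z_j),\qquad
P_-(z)=\prod_{j:\,\tau_j\ne\pi}(z-z_j).
\end{equation*}

\begin{thm}\label{thm:dirac}
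Suppose that the numbers $\sin\tau_j$ are all $\ge0$ or all $\le0$. Then
\begin{equation}\label{eq:general}
\dim\ker\dirac^h=\{m_+-\Phi\}+\{\Phi-m_-\}.
\end{equation}
In particular, if all the $\tau_j$ are equal to $\tau$, then
\begin{equation}\label{eq:equal}
\dim\ker\dirac^h=
\begin{cases}
\{|n-\Phi|\}&\text{if }\tau=0,\\
\{|\Phi|\}&\text{if }\tau=\pi,\\
\{-\Phi\}+\{\Phi-n\}&\text{otherwise}.
\end{cases}
\end{equation}
\end{thm}

We will use that the powers $z^k$ are orthogonal on circles about the origin. Thus
a Laurent series can be square integrable against a radial weight only if each of
its terms is.

\begin{proof}
By Weyl's lemma, the solutions of $\act^h\psi=0$ are
\begin{equation*}
\psi_+=e^hf,\qquad\psi_-=e^{-h}\bar g,\qquad
f,\ g\ \text{holomorphic in }\CC\setminus\Lambda.
\end{equation*}
By~\eqref{eq:asymp} and $0<\alpha_j<1$, such a $\psi$ is square integrable near
$z_j$ if and only if $f$ has at most a simple pole there and $g$ is regular. In
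that case
\begin{equation}\label{eq:values}
c_j^+=w_j(z_j)\Res_{z_j}f,\qquad c_j^-=\overline{g(z_j)}/w_j(z_j).
\end{equation}

Let $\psi\in\ker\dirac^h$. Then $fg=\psi_+\overline{\psi_-}$ is integrable over the
plane, so $\int_{|z|=R}|fg|\,|dz|\to0$ along some sequence $R\to\infty$. The
residue theorem, \eqref{eq:values} and~\eqref{eq:bc} give
\begin{equation*}
0=\sum_{j=1}^n\Res_{z_j}(fg)=\sum_{j=1}^nc_j^+\overline{c_j^-}
=\frac i2\sum_{j=1}^n\sigma(\alpha_j)\sigma(1-\alpha_j)\,|\mu_j|^2\sin\tau_j .
\end{equation*}
The terms of the last sum have the same sign, so $\mu_j=0$ whenever
$\tau_j\notin\{0,\pi\}$. By~\eqref{eq:bc},
\begin{equation}\label{eq:decoupled}
c_j^+=0\ \text{ if }\tau_j\ne0,\qquad c_j^-=0\ \text{ if }\tau_j\ne\pi .
\end{equation}
Conversely, \eqref{eq:decoupled} implies~\eqref{eq:bc}. In view
of~\eqref{eq:values}, the kernel therefore consists exactly of the functions
\begin{equation*}
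\psi_+=e^hF/P_+,\qquad\psi_-=e^{-h}\,\overline{P_-G},\qquad F,\ G\ \text{entire},
\end{equation*}
that are square integrable near infinity.

There $|\psi_+|$ and $|\psi_-|$ are comparable to $|z|^{-(m_+-\Phi)}|F|$ and
$|z|^{-(\Phi-m_-)}|G|$. The function $|z|^{-x}z^k$ is square integrable near
infinity if and only if $k+1<x$, which holds for exactly $\{x\}$ integers $k\ge0$.
So $F$ and $G$ range independently over spaces of polynomials of dimensions
$\{m_+-\Phi\}$ and $\{\Phi-m_-\}$. This proves~\eqref{eq:general}.

In the three cases of~\eqref{eq:equal}, the pair $(m_+,m_-)$ is $(n,n)$, $(0,0)$
and $(0,n)$ respectively, and $\{x\}+\{-x\}=\{|x|\}$.
\end{proof}

\section{The Pauli operator}\label{sec:pauli}

As in~\cite{per06}, the Pauli operator is $\pauli^h=(\dirac^h)^2$, with domain
$\{\psi\in\dom(\dirac^h):\dirac^h\psi\in\dom(\dirac^h)\}$. It is self-adjoint by
Proposition~\ref{prop:sa}.

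\subsection{Zero-modes}

\begin{thm}
Under the hypothesis of Theorem~\ref{thm:dirac}, the formulas~\eqref{eq:general}
and~\eqref{eq:equal} hold with $\pauli^h$ in place of $\dirac^h$.
\end{thm}

\begin{proof}
The two operators have the same kernel, because
$\langle\pauli^h\psi,\psi\rangle=\|\dirac^h\psi\|^2$ for $\psi\in\dom(\pauli^h)$.
\end{proof}

\subsection{Discussion}

Formulas~\eqref{eq:old} and~\eqref{eq:equal} agree for $\tau=0$ and $\tau=\pi$.
For the other values of $\tau$ they agree exactly when $-1\le\Phi\le n+1$. This
range includes all fields with $B_0=0$, since then $0<\Phi<n$.

The failure of~\eqref{eq:old} can be seen without Theorem~\ref{thm:dirac}. Take
$n=1$, $z_1=0$, $\alpha_1=\frac12$ and $\int B_0\,d\lambda=-4\pi$, so that
$\Phi=-\frac32$. Then $\psi=(e^h,0)^t$ lies in $L_2$, solves $\act^h\psi=0$, and is
$O(|z|^{1/2})$ at the origin. If we cut it off smoothly at the scales
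$|z|\approx\varepsilon$ and $|z|\approx1/\varepsilon$, we get compactly supported
$C^1$ functions $\psi_\varepsilon$ on $\CC\setminus\{0\}$ with
$\psi_\varepsilon\to\psi$ in $L_2$ and
$\|\act^h\psi_\varepsilon\|=O(\varepsilon^{1/2})$. Mollifying, we see that $\psi$
is in the kernel of the closure of $\act^h$ on
$C_0^\infty(\CC\setminus\{0\};\CC^2)$. It is therefore a zero-mode of \emph{every}
self-adjoint extension, and of its square.

The proof in~\cite{per06} misses such functions because it concludes from the
coupling that one component of a zero-mode cannot vanish identically unless the
other does. But~\eqref{eq:bc} couples only the numbers $c_j^+$ and $c_j^-$, and in
this example both are zero.

Finally, the sign hypothesis in Theorem~\ref{thm:dirac}, which is automatic for
equal parameters, cannot be dropped. Let $B_0=0$, $(z_1,z_2,z_3)=(-1,0,1)$ and
$\alpha_j=\frac12$, so that $e^h=|W|^{1/2}$ with $W=z^3-z$. The function
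$\psi=(ie^h/W,\,e^{-h})^t$ lies in $L_2$ and solves $\act^h\psi=0$.
By~\eqref{eq:values}, the quotients $c_j^+/c_j^-=i|W'(z_j)|/W'(z_j)$ are $i$, $-i$
and $i$. Hence $\psi$ is a zero-mode for
$(\tau_1,\tau_2,\tau_3)=(\frac\pi2,\frac{3\pi}2,\frac\pi2)$, although the
right-hand side of~\eqref{eq:general} is zero.

\end{document}
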